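\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{sublem}[equation]{Lemma}
\newtheorem{subcor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{cosa}[thm]{}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{subrem}[equation]{Remark}
\numberwithin{equation}{thm}

\newcommand{\D}{\mathsf D}
\newcommand{\Dp}{\mathsf D^{+}}
\newcommand{\sE}{\mathscr E}
\newcommand{\sP}{\mathscr P}
\newcommand{\sS}{\mathscr S}
\newcommand{\sN}{\mathscr N}
\newcommand{\OO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hqc}{\mathsf R\mathcal Hom^{\mathsf{qc}}}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
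\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[The map between two twisted inverse images]{The map between two twisted inverse images: universality and exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grothendieck duality, twisted inverse image, pseudo-coherent map, proper support}
\subjclass[2020]{Primary: 14F08. Secondary: 13D09}

\begin{abstract}
For separated essentially-finite-type maps $f$ of noetherian schemes, Iyengar, Lipman and Neeman constructed a map $\psi$ from the right adjoint $f^\times$ of $\mathsf Rf_*$ to the twisted inverse image $f^!$. We show that $\psi$ is the universal map from $f^\times$ to a functor that is continuous, and is local and linear over the base. This property constructs $f^!$ and $\psi$ together, without compactification, for all separated essentially pseudo-coherent maps of quasi-compact quasi-separated schemes. We extend the theorems on base change and proper supports to non-noetherian schemes, and prove converses. For finitely presented maps, separatedness and pseudo-coherence are both necessary. In the noetherian case, $E\otimes-$ or $\Hqc(E,-)$ makes $\psi$ invertible exactly when the support of $E$ lies in a union of closed sets proper over the base.
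\end{abstract}

\maketitle

\section*{Introduction}

Let $\sE$ be the category of separated essentially-finite-type maps of noetherian schemes. To each $f\colon X\to Y$ in $\sE$, Iyengar, Lipman and Neeman \cite{ILN} attach a map $\psi(f)\colon f^\times\to f^!$ of functors on bounded-below complexes with quasi-coherent cohomology. They prove that $\psi$ is pseudofunctorial, that it respects flat base change, and that it becomes invertible when proper supports are imposed. Their construction presupposes the theory of $f^!$, which rests on compactifications and on noetherian hypotheses. We show that $f^\times$ alone determines both $f^!$ and $\psi(f)$, use this to remove the noetherian hypothesis from all three results, and then prove converses.

The relevant class of functors, called \emph{admissible}, is introduced in \S\ref{prelims}. When $Y=\Spec R$, it contains every $R$-linear exact functor that preserves filtered colimits of uniformly bounded-below complexes. The functor $f^\times$ is usually not admissible. Theorem~\ref{main} says:

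\smallskip
\noindent\emph{For every separated essentially pseudo-coherent map $f$ of quasi-compact quasi-separated schemes, there is a map $\psi(f)\colon f^\times\to f^!$ with $f^!$ admissible, through which each map from $f^\times$ to an admissible functor factors uniquely. The functors $f^!$ form a pseudofunctor and $\psi$ is pseudofunctorial. For $f$ in $\sE$, $\psi(f)$ is the map of \textup{\cite{ILN}}.}
\smallskip

The maps allowed here include all of $\sE$, and all separated flat finitely presented maps. Nothing is assumed about Tor-dimension. The universal property persists after composition with any admissible functor on $X$, and we express this by calling $\psi(f)$ a \emph{hull} of $f^\times$. The compatibilities of the theory then follow from uniqueness. The one substantial ingredient is a vanishing result for natural transformations, proved in Appendix~\ref{app}.

The remainder of \S\ref{universal} treats Tor-independent base change along any map of finite Tor-dimension (Proposition~\ref{bc}), and proper supports (Proposition~\ref{supports}).

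Section~\ref{converses} contains the converses. Theorems~\ref{pcnec} and~\ref{sepnec} together give:

\smallskip
\noindent\emph{For a finitely presented map $f$, the functor $f^\times$ has a hull compatible with restriction to open subschemes if and only if $f$ is separated and pseudo-coherent.}
\smallskip

For $f$ in $\sE$, let $\Pi(f)$ be the set of points of $X$ whose closure is proper over $Y$. Theorem~\ref{locus} shows that the sufficient condition of \cite[2.3.2]{ILN} is necessary:

\smallskip
\noindent\emph{Each of $E\otimes\psi(f)$, $E\otimes\psi(f)(\OO_Y)$ and $\Hqc(E,\psi(f))$ is an isomorphism if and only if $\supp E\subseteq\Pi(f)$. If $G$ is bounded below with coherent cohomology, the cone of $\psi(f)(G)$ has support exactly $f^{-1}(\Supp G)\setminus\Pi(f)$.}
\smallskip

The examples in \S\ref{examples} show why the remaining hypotheses are present.

The closest earlier work is as follows. Neeman \cite{Nm2} extended $f^!$ and $\psi$, in oplax form, to unbounded complexes on certain noetherian stacks, using compactifications. Starting from formulas in \cite{AILN, ILN}, Khusyairi \cite{Kh}, Neeman \cite{Nm3} and Jiang \cite{J} developed $f^!$ without compactifications, in noetherian settings and for maps that are flat or of finite Tor-dimension; see \cite{AJL} for flat maps of DG-algebras. The idea that only a neighborhood of the diagonal matters, which underlies Appendix~\ref{app}, comes from these papers. For flat $f$ and functors of the form $E\otimes f^*(-)$, our universal property is closely related to the reduction formula for Hochschild cohomology in \cite{AILN}.

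Over non-noetherian schemes, Lipman \cite{Li} treats proper pseudo-coherent maps, and Nayak \cite{Nk1} treats certain flat maps. The obstacle to going further by their methods is that a compactification of a pseudo-coherent map need not be pseudo-coherent. Clausen and Scholze \cite{CS} give a different route to $f^!$, as a right adjoint on the larger category of solid modules. Finally, Theorem~\ref{locus} is in the spirit of Sanders's compactness locus \cite{S1}, and of Lipman's converse to the finiteness theorem for proper maps (see \cite{S2}); those results concern finiteness properties of $\mathsf Rf_*$. To our knowledge, the universal property and the three converse theorems are new.

\section{Preliminaries: pseudo-coherent maps, flat monomorphisms, admissible functors}\label{prelims}

\begin{cosa}\label{conv}
All schemes, including open subschemes, are quasi-compact and quasi-separated. We write $\D(X)$ for the stable $\infty$-category of $\OO_X$-complexes with quasi-coherent cohomology, $\Dp(X)$ for its bounded-below part, and $\Hqc$ for its internal hom. Functors are exact and derived, and we mostly omit the prefixes $\mathsf L$ and $\mathsf R$. For any map $f$, the functor $f_*$ has a right adjoint $f^\times$, and both are bounded below \cite[4.1.1]{Li}.

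We use $\infty$-categories because the exact functors $\Dp(Z)\to\D(T)$ then form a stable $\infty$-category (in a larger universe). Its colimits are computed objectwise, and it satisfies Zariski descent in $T$. We write $\Hom(F,F')$ for the group of homotopy classes of natural transformations, and $\Hom^*(F,F')$ for $\bigoplus_n\Hom(F,F'[n])$. Equality of natural transformations means equality in these groups. A functor is \emph{built from} others if it is obtained from them by finitely many shifts and cones.

An adjunction $\lambda\dashv\rho$ gives isomorphisms
\begin{equation}\label{adj}
\Hom^*(\Phi\rho,F)\cong\Hom^*(\Phi,F\lambda),\qquad
\Hom^*(\lambda\Phi,F)\cong\Hom^*(\Phi,\rho F)
\end{equation}
whenever the composites are defined. By the second of these and the Mayer--Vietoris triangle, $\Hom^*(\Phi,F)$ vanishes provided that $\Hom^*(t^*\Phi,t^*F)=0$ for all sufficiently small affine open $t\colon T'\to T$. We refer to this as \emph{localizing on $T$}.

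An endomorphism $e$ of a complex $M$ is \emph{locally nilpotent} if it is so on the cohomology sheaves. Equivalently, the telescope $\operatorname{colim}(M\xto{e}M\xto{e}\cdots)$ is zero.
\end{cosa}

\begin{cosa}\label{classes}
A \emph{chart} for $f\colon X\to Y$ consists of affine open subschemes $U=\Spec S\subseteq X$ and $V=\Spec R\subseteq Y$ with $f(U)\subseteq V$, and a presentation $S=P/I$, where $P$ is a localization of a polynomial ring $R[x_1,\dots,x_n]$.

The map $f$ is \emph{essentially of finite type} if $X$ is covered by charts. It is \emph{essentially pseudo-coherent} if the charts can be chosen so that $S$ has a resolution by finitely generated free $P$-modules. It is \emph{pseudo-coherent} if, in addition, each $P$ can be taken to be a polynomial ring.

Let $\sS$ be the class of separated essentially-finite-type maps, and let $\sP\subseteq\sS$ consist of those that are essentially pseudo-coherent. Clearly $\sE\subseteq\sP$. Both classes are closed under composition. Indeed, charts can be shrunk to principal open sets; any localization of $S[y_1,\dots,y_m]$ has the form $S\otimes_PP'$ with $P'$ a localization of $P[y_1,\dots,y_m]$; and pseudo-coherent ring surjections are stable under flat base change and composition.

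For $f$ in $\sP$, a suitable chart factors $f|_U$ as a composite of $\sP$-maps
\begin{equation}\label{chart}
U\xto{\ i\ }\Spec P\xto{\ u\ }\mathbb P^n_R\xto{\ \pi\ }V\xto{\ v\ }Y.
\end{equation}
Here $i$ and $\pi$ are proper and pseudo-coherent, while $u$ and $v$ are flat monomorphisms.

We will use Kiehl's finiteness theorem \cite[p.\,315, Theorem 2.2]{K}, \cite[4.3.3.2]{Li}: \emph{if $p\colon Z\to Y$ is proper and $M\in\D(Z)$ is pseudo-coherent relative to $Y$, then $p_*M$ is pseudo-coherent.} The hypothesis on $M$ is local on $Z$, and it holds wherever $p$ is pseudo-coherent and $M$ is perfect.
\end{cosa}

\begin{cosa}\label{mono}
Let $u\colon U\to Y$ be a flat monomorphism. It induces isomorphisms of local rings, and flat base change gives $u^*u_*\cong\id$. So $u_*$ is fully faithful and $\id\cong u^\times u_*$. Following \cite[2.1.4]{ILN}, set
\[
\psi(u)\colon u^\times\cong u^*u_*u^\times\longrightarrow u^*.
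\]
By a triangle identity, $\psi(u)u_*$ is the composite isomorphism $u^\times u_*\cong\id\cong u^*u_*$.

Let $C_u$ be the cone of $\psi(u)$, and let $N_u$ be the fiber of $\OO_Y\to u_*\OO_U$. Naturality of $\psi(u)$ with respect to $G\to u_*u^*G$ gives
\begin{equation}\label{Cu}
C_u(G)\cong u^\times(N_u\otimes G)[1].
\end{equation}
\end{cosa}

\begin{cosa}\label{adm}
Let $Z$ and $T$ be schemes over $B$, and let $F\colon\Dp(Z)\to\D(T)$ be a functor. For an affine open $V\subseteq B$, let $s\colon Z_V\to Z$ and $t\colon T_V\to T$ be the inclusions of its inverse images, and put $F_V:=t^*Fs_*$. We call $F$ \emph{$B$-admissible} if the following hold.
\begin{enumerate}
\item[(a)] $F$ is \emph{continuous}: for each $n$ it preserves colimits of filtered diagrams in $\D^{\ge n}(Z)$.
\item[(b)] For every $V$, $s^*G=0$ implies $t^*FG=0$. Equivalently, $t^*F\cong F_Vs^*$.
\item[(c)] For every $V$, every $r\in\Gamma(V,\OO_B)$ and every $G\in\Dp(Z_V)$, the endomorphism $F_V(r)-r$ of $F_VG$ is locally nilpotent.
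\end{enumerate}
Direct and inverse images along $B$-maps are $B$-admissible, and so are the functors $E\otimes-$.

If $B=\Spec R$, then any continuous $F$ with $F(r)=r$ for all $r\in R$ is $B$-admissible. For then $F(G[1/b])\cong(FG)[1/b]$ for all $b\in R$, and (b) and (c) can be checked on principal open sets, where functions are fractions.

\begin{sublem}\label{sorites}
{\rm(i)} The $B$-admissible functors are closed under shifts and cones, and admissibility can be tested on an open cover of $T$. Given $B'\to B$, every $B'$-admissible functor is $B$-admissible.

{\rm(ii)} If $F'\colon\Dp(Z')\to\Dp(Z)$ and $F\colon\Dp(Z)\to\D(T)$ are $B$-admissible, then so is $FF'$.

{\rm(iii)} If $A\colon\Dp(X)\to\D(T)$ is $X$-admissible and $T\to X$ factors through an open $j\colon U\to X$, then $A\cong(Aj_*)j^*$, and $Aj_*$ is $U$-admissible.
\end{sublem}

\begin{proof}
In (i), use that local nilpotence passes to subquotients and extensions, and cover the inverse image of $V$ in $B'$ by affine open sets. Assertion (iii) follows from (b).

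In (ii), $F'$ maps $\D^{\ge n}$ into some $\D^{\ge m}$. Otherwise there would be $G_k\in\D^{\ge n}$ with $F'G_k\notin\D^{\ge-k}$, although each $F'G_k$ is a direct summand of the bounded-below complex $F'(\bigoplus G_k)$. This gives (a) for $FF'$. Condition (b) is clear, and $(FF')_V\cong F_VF'_V$. The telescope of $e:=F'_V(r)-r$ vanishes, so by continuity the telescope of $F_V(e)$ vanishes too. Thus
\[
F_VF'_V(r)-r=F_V(e)+(F_V(r)-r)
\]
is a sum of two commuting locally nilpotent endomorphisms.
\end{proof}
\end{cosa}

\begin{lem}\label{Kadm}
Let $f\colon X\to Y$ be any map. Let $K\in\D(X)$ be a perfect complex, with dual $K^\vee$, such that $f_*(K^\vee\otimes M^\vee)$ is pseudo-coherent for every perfect $M$. Then $K\otimes f^\times$ is $Y$-admissible. In particular, $f^\times$ is $Y$-admissible if $f$ is proper and pseudo-coherent.
\end{lem}

\begin{proof}
Put $N:=f_*(K^\vee\otimes M^\vee)$. Passing to right adjoints in the projection formula gives $f_*(M\otimes K\otimes f^\times G)\cong\Hqc(N,G)$. For $G\in\Dp(Y)$, the ordinary derived sheaf hom from the pseudo-coherent complex $N$ to $G$ has quasi-coherent cohomology, so it equals $\Hqc(N,G)$. For each affine open $V=\Spec R$ in $Y$ we thus get a natural $R$-linear isomorphism
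\[
\mathsf R\Gamma(X_V,M\otimes K\otimes f^\times G)\cong\RHom_R(N|_V,G|_V).
\]
The right side is a continuous $R$-linear functor of $G|_V$. As $M$ varies, the functors $\mathsf R\Gamma(X_V,M\otimes-)$ preserve colimits and jointly detect the vanishing of a complex on $X_V$, because perfect complexes generate $\D(X)$. Conditions (a)--(c) follow; for (c), apply these functors to the relevant telescope. The last assertion is the case $K=\OO_X$, by Kiehl's theorem.
\end{proof}

\section{The universal map}\label{universal}

Let $X\to Y\to B$ be maps of schemes. A functor $C\colon\Dp(Y)\to\Dp(X)$ is \emph{$B$-negligible} if
\[
\Hom^*(AC,F)=0
\]
for every $X$-scheme $T$, every $X$-admissible $A\colon\Dp(X)\to\D(T)$, and every $B$-admissible $F\colon\Dp(Y)\to\D(T)$. Such functors are closed under shifts and cones.

A \emph{hull} of a functor $\Phi\colon\Dp(Y)\to\Dp(X)$ is a map $\Phi\to L$, with $Y$-negligible cone, to a $Y$-admissible functor $L\colon\Dp(Y)\to\Dp(X)$. Taking $A=\id$, we see that
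\[
\Hom^*(L,F)\xto{\ \sim\ }\Hom^*(\Phi,F)\qquad\text{for all $Y$-admissible }F\colon\Dp(Y)\to\D(X).
\]
So a hull is unique up to unique isomorphism.

\begin{thm}\label{main}
For every $f$ in $\sP$, the functor $f^\times$ has a hull $\psi(f)\colon f^\times\to f^!$. Moreover:

{\rm(i)} There is a unique pseudofunctor structure on $(-)^!$ for which $\psi$ is pseudofunctorial.

{\rm(ii)} If $f$ is proper and pseudo-coherent, then $\psi(f)$ is an isomorphism. If $f$ is a flat monomorphism, then $\psi(f)$ is the map $f^\times\to f^*$ of \textup{\ref{mono}}.

{\rm(iii)} If $f$ is in $\sE$, then $f^!$ is the usual twisted inverse image and $\psi(f)$ is the map of \textup{\cite[2.1.4]{ILN}}.
\end{thm}

To handle composites we prove a little more. Call a hull \emph{strong} if its cone is $B$-negligible for every map $Y\to B$ in $\sS$. Three lemmas are needed.

\begin{sublem}\label{monohull}
For a flat monomorphism $u\colon U\to Y$, the map $\psi(u)$ of \textup{\ref{mono}} is a strong hull.
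\end{sublem}

\begin{proof}
The functor $u^*$ is $Y$-admissible. Let $Y\to B$ be in $\sS$, let $A$ be $U$-admissible, and let $F$ be $B$-admissible. Let $H$ be the fiber of $F\to Fu_*u^*$. It is $B$-admissible, and $Hu_*=0$. Since $C_uu_*=0$, \eqref{adj} gives
\begin{align*}
\Hom^*(AC_u,Fu_*u^*)&\cong\Hom^*(AC_uu_*,Fu_*)=0,\\
\Hom^*(Au^\times,H)&\cong\Hom^*(A,Hu_*)=0.
\end{align*}
For $y\in u(U)$, the map $\Spec\OO_{Y,y}\to Y$ factors through $u$, so $H$ kills all direct images from $\Spec\OO_{Y,y}$. Proposition~\ref{vanish} therefore gives $\Hom^*(Au^*,H)=0$. Hence $\Hom^*(AC_u,H)=0$, and so $\Hom^*(AC_u,F)=0$.
\end{proof}

\begin{sublem}\label{compose}
Consider maps $W\xto{h}X\xto{f}Y\to B$.

{\rm(i)} If $C\colon\Dp(X)\to\Dp(W)$ is $B$-negligible, then so is $Cf^\times$.

{\rm(ii)} If $C\colon\Dp(Y)\to\Dp(X)$ is $B$-negligible and $L\colon\Dp(X)\to\Dp(W)$ is $X$-admissible, then $LC$ is $B$-negligible.

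{\rm(iii)} If $f$ is in $\sS$, and $h^\times\to h^!$ and $f^\times\to f^!$ are strong hulls, then so is
\[
(fh)^\times\cong h^\times f^\times\longrightarrow h^!f^\times\longrightarrow h^!f^!.
\]
\end{sublem}

\begin{proof}
For (i), we have $\Hom^*(ACf^\times,F)\cong\Hom^*(AC,Ff_*)$, and $Ff_*$ is $B$-admissible. For (ii), if $A$ is $W$-admissible then $AL$ is $X$-admissible.

In (iii), $h^!f^!$ is $Y$-admissible by Lemma~\ref{sorites}. If $Y\to B$ is in $\sS$, then so is $X\to B$. The cones of the two arrows are therefore $B$-negligible, by (i) and (ii) respectively.
\end{proof}

\begin{sublem}\label{glue}
Let $f\colon X\to Y$ be in $\sS$. If $X$ is covered by open subschemes $j\colon U\to X$ such that $(fj)^\times$ has a strong hull, then $f^\times$ has a strong hull.
\end{sublem}

\begin{proof}
Call an open $j\colon U\to X$ \emph{good} if $j^*f^\times$ has a strong hull.

Suppose $(fj)^\times\to L$ is a strong hull. By Lemmas~\ref{monohull} and~\ref{compose}(i), the cone of $\psi(j)f^\times\colon(fj)^\times\to j^*f^\times$ is $B$-negligible for every $Y\to B$ in $\sS$. So the given hull extends to a map $j^*f^\times\to L$, which is a strong hull by the octahedral axiom. Thus $X$ is covered by finitely many good open sets.

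It remains to show that the union of two good sets $U_1$ and $U_2$ is good. By Lemma~\ref{compose}(ii), their hulls restrict to hulls of the same functor on $U_1\cap U_2$. These restrictions are therefore isomorphic under that functor. By Zariski descent the two hulls glue to a map $f^\times|_{U_1\cup U_2}\to L$, and $L$ is $Y$-admissible by Lemma~\ref{sorites}(i).

Let $C$ be the cone. To show that $\Hom^*(AC,F)=0$ we may localize on $T$, and so assume that $T$ maps into one of the open sets $j\colon U_k\to U_1\cup U_2$. Then $AC\cong(Aj_*)(j^*C)$ by Lemma~\ref{sorites}(iii), and $j^*C$ is $B$-negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $f$ is proper and pseudo-coherent, the identity of $f^\times$ is a strong hull, by Lemma~\ref{Kadm}. With Lemma~\ref{monohull}, this proves (ii) and provides strong hulls for the four maps in \eqref{chart}. Lemmas~\ref{compose}(iii) and~\ref{glue} then provide a strong hull for every $f$ in $\sP$.

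By Lemma~\ref{compose}(iii) there is a unique isomorphism $(fh)^!\cong h^!f^!$ compatible with $\psi$. For a triple composite, the two resulting isomorphisms agree after composition with $\psi$, because $(-)^\times$ is a pseudofunctor; so they are equal. The same reasoning applies to identity maps. This proves (i).

A map $f$ in $\sE$ factors as $pu$, with $p$ proper and $u$ a flat monomorphism in $\sE$ \cite[Theorem 4.1]{Nk2}. By (i) and (ii), $\psi(f)$ is isomorphic to $\psi(u)p^\times\colon u^\times p^\times\to u^*p^\times$. This is the description in \cite[(2.1.4.1)]{ILN}, whence (iii).
\end{proof}

\begin{subrem}
On unbounded complexes there is no pseudofunctor with property (ii), even over $\sE$, because $f^\times$ need not commute with open base change when $f$ is a closed immersion \cite[Example 6.5]{Nm1}. So the restriction to $\Dp$ is needed for (i).
\end{subrem}

The next result extends \cite[Proposition 2.2]{ILN}, in which $g$ is flat and both $f$ and $g$ are in $\sE$. Consider a Tor-independent fiber square
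\[
\begin{CD}
X'@>g'>>X\\
@Vf'VV@VVfV\\
Y'@>>g>Y
\end{CD}
\]
in which $g$ has finite Tor-dimension. Let $\beta^\times\colon g'^*f^\times\to f'^\times g^*$ be adjoint to the composite $f'_*g'^*f^\times\cong g^*f_*f^\times\to g^*$.

\begin{prop}\label{bc}
If $f$ is in $\sP$, then so is $f'$, and there is a unique map $\beta^!\colon g'^*f^!\to f'^!g^*$ such that
\[
\beta^!\circ g'^*\psi(f)=\psi(f')g^*\circ\beta^\times.
\]
It is an isomorphism, and it is transitive for horizontal and vertical composition of such squares.
\end{prop}

\begin{proof}
By Tor-independence, a free resolution of $S$ over $P$ in a chart remains a resolution after base change. So $f'$ is in $\sP$. Existence and uniqueness of $\beta^!$ follow from the definition of a hull, with $A=g'^*$ and $F=f'^!g^*$. Transitivity follows from uniqueness and the transitivity of $\beta^\times$.

If $f$ is proper and pseudo-coherent, then $\beta^!=\beta^\times$, and this is an isomorphism on $\Dp(Y)$ by \cite[Corollary 4.4.3]{Li}.

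Suppose $f$ is a flat monomorphism. The source and target of $\beta^!$ both invert $G\to f_*f^*G$, so it suffices to consider $G=f_*M$. Then $g^*G\cong f'_*g'^*M$, so $\psi(f)(G)$ and $\psi(f')(g^*G)$ are isomorphisms. So is $\beta^\times(G)$, because it is adjoint to an isomorphism and $f'_*$ is fully faithful.

In general, take a chart $j\colon U\to X$. By these two cases, transitivity and \eqref{chart}, $\beta^!$ is an isomorphism for $fj$ and for $j$. By transitivity again, $\beta^!$ for $f$ is an isomorphism over $g'^{-1}(U)$.
\end{proof}

\begin{subrem}
Suppose that $f$ in $\sP$ is flat and that its diagonal $\delta$ is an open immersion, as when $f$ is \'etale. With $\pi_1,\pi_2$ the projections of $X\times_YX$, we recover the expected formula $f^!\cong\delta^*\pi_1^*f^!\cong\delta^!\pi_2^!f^*\cong f^*$.
\end{subrem}

We turn to supports. From now on, $C_f$ denotes the cone of $\psi(f)$.

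\begin{prop}\label{supports}
Let $f\colon X\to Y$ be separated and pseudo-coherent, or else in $\sE$. Let $E$ lie in the localizing subcategory of $\D(X)$ generated by the complexes that are exact outside some closed set proper over $Y$. Then $E\otimes\psi(f)$ and $\Hqc(E,\psi(f))$ are isomorphisms.
\end{prop}

This applies in particular to local cohomology $\mathsf R\Gamma_W=\mathsf R\Gamma_W\OO_X\otimes-$, for any closed $W$ that is proper over $Y$ and has quasi-compact complement.

\begin{proof}
Let $W\subseteq X$ be closed and proper over $Y$. We claim that, after enlarging $W$, its complement is quasi-compact and $f_*M$ is pseudo-coherent for every perfect $M$ supported in $W$.

For $f$ in $\sE$ this is clear, since coherent sheaves supported in $W$ have finite filtrations by coherent $\OO_W$-modules. Otherwise, embed $X$ as an open subscheme of a proper $Y$-scheme $\bar X$ \cite[Theorem 4.1]{C}. Then $W$ is closed in $\bar X$. Choose a quasi-compact open $O\subseteq\bar X\setminus W$ containing $\bar X\setminus X$, and replace $W$ by $\bar X\setminus O$. The direct image of $M$ on $\bar X$ restricts to $M$ on $X$ and to $0$ on $O$. So it is pseudo-coherent relative to $Y$, and Kiehl's theorem proves the claim.

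Now let $K$ be perfect and supported in $W$. By Lemma~\ref{Kadm}, $K\otimes f^\times$ is $Y$-admissible, and hence so is $K\otimes C_f$. Negligibility of $C_f$, with $A=K\otimes-$, gives $\Hom(K\otimes C_f,K\otimes C_f)=0$. Thus $K\otimes C_f=0$, and likewise $\Hqc(K,C_f)=K^\vee\otimes C_f=0$.

The complexes $E$ for which $E\otimes C_f$ and $\Hqc(E,C_f)$ both vanish form a localizing subcategory. Since the perfect complexes supported in $W$ generate all complexes exact outside $W$ \cite[Theorem 6.8]{R}, the proposition follows.
\end{proof}

\section{Converses}\label{converses}

We show in turn that pseudo-coherence, separatedness and proper support are necessary.

\begin{thm}\label{pcnec}
Let $f\colon X\to Y$ be separated and finitely presented. Then $f^\times$ has a hull if and only if $f$ is pseudo-coherent.
\end{thm}

\begin{proof}
One implication is in Theorem~\ref{main}. For the other, let $f^\times\to L$ be a hull.

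We first reduce to the affine case. Let $j\colon U\to X$ and $v\colon V\to Y$ be affine open, with $fj=vf_0$. By Lemmas~\ref{monohull} and~\ref{compose}(i),\,(ii), the composite $(fj)^\times\to j^*f^\times\to j^*L$ is a hull; let $C'$ be its cone. We have $(fj)^\times v_*\cong f_0^\times$ and $\Hom^*(AC'v_*,F)\cong\Hom^*(AC',Fv^*)$. So $f_0^\times\to j^*Lv_*$ is a hull.

We may thus assume that $f$ is a composite
\[
\Spec S\xto{\ i\ }\Spec P\xto{\ g\ }\Spec R,
\]
where $P=R[x_1,\dots,x_n]$ and $S=P/I$ with $I$ finitely generated. We will show that $i^\times=\RHom_P(S,-)$ is a retract of a continuous functor.

Let $\sN$ be the class of functors $N\colon\Dp(P)\to\Dp(S)$ such that $\Hom^*(AN,F)=0$ for all $S$-admissible $A\colon\Dp(S)\to\D(S)$ and all $R$-admissible $F\colon\Dp(P)\to\D(S)$. If $C$ is the cone of $f^\times\to L$, then $Cg_*\in\sN$, because $\Hom^*(ACg_*,F)\cong\Hom^*(AC,Fg^*)$.

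Consider the functors $\Dp(P)\to\Dp(S)$ that admit a map, with cone in $\sN$, to an $R$-admissible functor. They are closed under shifts and cones, since any map between two of them extends to the admissible targets. They include $f^\times g_*=i^\times g^\times g_*$. Now $g^\times g_*=\RHom_P(P\otimes_RP,-)$, and the Koszul resolution of $P$ over $P\otimes_RP$ shows that the identity functor is built from $g^\times g_*$. Hence there is a triangle
\[
i^\times\xto{\ \phi\ }L'\longrightarrow N
\]
with $L'$ continuous and $N\in\sN$.

For any $S$-module $M$ we have
\[
\Hom^*(i_*N,\;i_*M\otimes_P-)\cong\Hom^*(i^*i_*N,\;M\otimes_Si^*(-))=0,
\]
since $i^*i_*$ is continuous and $S$-linear, hence $S$-admissible by \ref{adm}. Let $K$ be the Koszul complex on a finite set of generators of $I$. Its dual $K^\vee$ is bounded, and its cohomology modules are $S$-modules. Therefore $\Hom^*(i_*N,K^\vee\otimes_P-)=0$.

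The maps $P\to K\to S$ factor the counit as $i_*i^\times\to K^\vee\otimes_P-\to\id$. By the vanishing just proved, the counit extends along $i_*\phi$ to a map $i_*L'\to\id$. Its adjoint $L'\to i^\times$ is a left inverse of $\phi$.

So $i^\times$ is continuous, and every functor $\Ext^m_P(S,-)$ preserves filtered colimits of modules. By Brown's criterion \cite{B}, this is equivalent to the existence of a resolution of $S$ by finitely generated free $P$-modules.
\end{proof}

Neeman asks in the introduction to \cite{Nm2} whether separatedness can be avoided. For schemes the next result shows that it cannot, even if universality is given up. Note that if $f$ is essentially pseudo-coherent and $j\colon U\to X$ is affine open, then $fj$ is in $\sP$, whether or not $f$ is separated.

\begin{thm}\label{sepnec}
An essentially pseudo-coherent map $f\colon X\to Y$ is separated if and only if, for every affine open $j\colon U\to X$, the map $\psi(fj)$ factors through
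\[
\psi(j)f^\times\colon(fj)^\times\longrightarrow j^*f^\times.
\]
In particular, $\psi$ has no pseudofunctorial extension to a larger category containing a nonseparated essentially pseudo-coherent map.
\end{thm}

\begin{proof}
Pseudofunctoriality supplies such factorizations, so we need only prove the ``if'' assertion. Suppose that the factorizations exist and that $f$ is not separated. By the valuative criterion, there are a valuation ring $D$ and distinct $Y$-maps $h_1,h_2\colon\Spec D\to X$ that agree at the generic point.

Choose a chart as in \eqref{chart} with $U$ containing the image of $h_1$, and write $fj=vgi$ with $g\colon\Spec P\to V$. Then $h_2^{-1}(U)=\Spec D'$, where $D'=D[1/t]$ for some $t\ne0$. On $\Spec D'$ the two maps agree, since they are given by ring maps $S\to D'$ that agree in the fraction field. Hence $D'\ne D$.

For every $P$-module $N$, the Koszul complex of the elements $x_k\otimes1-1\otimes x_k$ on $P\otimes_RN$ resolves $N$. Projection to its last term defines a map $\kappa\colon\id\to g^*g_*[n]$ of functors on $\Dp(P)$. The functor $F:=i^\times g^*v^*[n]$ is $Y$-admissible, and $\kappa i_*$ is adjoint to a map $\kappa'\colon\id\to F(fj)_*$.

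By \eqref{adj}, $\kappa'$ corresponds to a map $(fj)^\times\to F$. This factors through $\psi(fj)$, and hence, by hypothesis, through $j^*f^\times$. Applying \eqref{adj} again, we obtain
\[
\theta\colon j^*\longrightarrow Ff_*\qquad\text{with}\qquad\theta j_*=\kappa'.
\]

Put $M:=h_{2*}\OO_{\Spec D}$. Then $j^*M$ is the $S$-module $D'$, and $v^*f_*$ takes the unit $M\to j_*j^*M$ to the inclusion $D\subset D'$. Naturality of $\theta$ therefore factors $\kappa(D')$ as
\begin{equation}\label{lift}
D'\longrightarrow P\otimes_RD[n]\longrightarrow P\otimes_RD'[n].
\end{equation}
Let $a_k\in D$ be the image of $x_k$ under $h_1$. These elements define an action of the monoid $\mathbb N^n$ on $M$. Since $\theta$ is a natural transformation of $\infty$-functors, \eqref{lift} is a factorization in the category of objects of $\D(P)$ with an $\mathbb N^n$-action. That category is $\D(P[y_1,\dots,y_n])$, with $y_k$ acting through $a_k$. Setting $N:=D'/D$, we find that the composite
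\[
D'\longrightarrow N\xto{\kappa(N)}P\otimes_RN[n]
\]
vanishes in $\D(P[y])$.

On the other hand, view $P$ as $P[y]/(x-y)$. Self-duality of the Koszul complex gives $\RHom_{P[y]}(P,P\otimes_RN[n])\cong N$, and identifies the counit with $\kappa(N)$ up to sign. So composition with $\kappa(N)$ is a bijection
\[
\Hom_P(D',N)\xto{\ \sim\ }\Ext^n_{P[y]}(D',P\otimes_RN).
\]
Thus $D'\to D'/D$ is zero, contradicting $D'\ne D$.
\end{proof}

\begin{subcor}
A finitely presented map $f\colon X\to Y$ is separated and pseudo-coherent if and only if there is a map $f^\times\to L$ such that, for every open $j\colon U\to X$, the composite $(fj)^\times\to j^*f^\times\to j^*L$ is a hull.
\end{subcor}

\begin{proof}
The ``only if'' part follows from Theorem~\ref{main}. Conversely, Theorem~\ref{pcnec}, applied to $fj$ for each affine $U$, shows that $f$ is pseudo-coherent. Then Theorem~\ref{sepnec} shows that $f$ is separated.
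\end{proof}

For the rest of this section $f\colon X\to Y$ is in $\sE$, and $\Pi(f)$ is the set of points whose closure is proper over $Y$. As in \cite[Appendix A]{ILN}, $k(x)$ is the direct image on $X$ of the residue field $\kappa(x)$, and
\[
\supp E:=\{x\mid E\otimes k(x)\ne0\},\qquad\Supp E:=\{x\mid E_x\ne0\}.
\]
These sets agree when $E$ has coherent cohomology \cite[A.1]{ILN}. A complex $E$ lies in a given localizing tensor ideal if and only if $k(x)$ does for all $x\in\supp E$ \cite[A.2]{ILN}.

\begin{thm}\label{locus}
{\rm(i)} Let $G\in\Dp(Y)$ have coherent cohomology. Then $k(x)\otimes\psi(f)(G)$ is an isomorphism for $x\in\Pi(f)$, and is zero for $x\notin\Pi(f)$. Moreover,
\[
\supp C_f(G)=f^{-1}(\Supp G)\setminus\Pi(f).
\]

{\rm(ii)} For $E\in\D(X)$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\supp E\subseteq\Pi(f)$.
\item[\rm(b)] $E\otimes\psi(f)$ is an isomorphism.
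\item[\rm(c)] $E\otimes\psi(f)(\OO_Y)$ is an isomorphism.
\item[\rm(d)] $\Hqc(E,\psi(f))$ is an isomorphism.
\item[\rm(e)] $\Hqc(E,\psi(f)(J))$ is an isomorphism for every injective quasi-coherent $\OO_Y$-module $J$.
\end{enumerate}
\end{thm}

\begin{proof}
That (a) implies (b) and (d) is \cite[2.3.2]{ILN}. This also covers the points of $\Pi(f)$ in (i). Trivially (b) implies (c), and (d) implies (e).

Factor $f$ as $X\xto{u}\bar X\xto{p}Y$, with $p$ proper and $u$ a flat monomorphism in $\sE$, and identify $X$ with its image in $\bar X$. Fix $x\notin\Pi(f)$, and let $Z$ be its reduced closure in $\bar X$. If $Z$ were contained in $X$, then $u^{-1}(Z)\to Z$ would be a faithfully flat monomorphism, hence an isomorphism, and $x$ would lie in $\Pi(f)$. So we can fix a point $z\in Z\setminus X$.

\smallskip
\emph{Proof of \textup{(i)}.} Let $\hat\OO$ be the completion of $\OO_{\bar X,z}$, and $c\colon\Spec\hat\OO\to\bar X$ the natural map. The complex $M:=p^\times G$ has coherent cohomology, so $c^*M$ is derived complete for the maximal ideal. Since $z\notin X$, the complex $c^*u_*u^\times M$ is a direct image from the punctured spectrum of $\hat\OO$. It therefore has no nonzero map to $c^*M$. By adjunction, the composite
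\[
u_*u^\times M\longrightarrow M\longrightarrow c_*c^*M\cong M\otimes c_*\hat\OO
\]
is zero.

Apply $k(x)\otimes u^*(-)$. The first arrow becomes $k(x)\otimes\psi(f)(G)$. The second becomes a split monomorphism, because the $\kappa(x)$-algebra $\kappa(x)\otimes_{\OO_{\bar X,z}}\hat\OO$ is nonzero by faithful flatness. Hence $k(x)\otimes\psi(f)(G)=0$, and
\[
k(x)\otimes C_f(G)\cong(k(x)\otimes f^!G)\oplus(k(x)\otimes f^\times G)[1].
\]
It remains to see that $\supp f^!G=f^{-1}(\Supp G)$ and that $\Supp f^\times G\subseteq f^{-1}(\Supp G)$.

In a chart, \eqref{chart} and duality for $\mathbb P^n_R$ give $f^!G\cong\RHom_P(S,P\otimes_RG)[n]$. This has coherent cohomology. For a prime $\fp$ of $P$ containing $I$,
\[
\RHom_{S_\fp}(\kappa(\fp),(f^!G)_\fp)\cong\RHom_{P_\fp}(\kappa(\fp),P_\fp\otimes_RG)[n].
\]
Over a noetherian local ring, $\RHom$ from the residue field detects the vanishing of complexes with finitely generated cohomology. This gives the first assertion.

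For the second, since $f^\times$ is bounded below, we may assume that $G$ is a single coherent sheaf. Let $\mathcal A$ be the quotient of $\OO_Y$ by its annihilator. The natural composite
\[
f^\times G\longrightarrow f^\times G\otimes f^*\mathcal A\longrightarrow f^\times(G\otimes\mathcal A)\longrightarrow f^\times G
\]
is the identity, and its second term vanishes outside $f^{-1}(\Supp G)$. This proves (i).

If (c) holds, then $k(x')\otimes C_f(\OO_Y)=0$ for all $x'\in\supp E$. So (c) implies (a), by (i).

\smallskip
\emph{Proof that \textup{(e)} implies \textup{(a)}.} If (e) holds and $x\in\supp E$, then $k(x)$ is a direct summand of a shift of $E\otimes k(x)$, so $\Hom^*(k(x),C_f(J))=0$ for all injective $J$. For our point $x\notin\Pi(f)$, we construct a $J$ for which this fails.

Let $D:=\OO_{Z,z}$, a local domain with fraction field $\kappa(x)$, and put $y:=p(z)$. Write $D$ as a quotient of a local ring $Q$ of a polynomial algebra over $\OO_{Y,y}$. Let $g\colon Y':=\Spec Q\to Y$ be the resulting flat map, and use the notation of Proposition~\ref{bc}. Let $J'$ be the injective hull of the residue field of $Q$. Then $J:=g_*J'$ is an injective quasi-coherent $\OO_Y$-module.

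By \eqref{Cu}, $C_f\cong u^\times(N_u\otimes p^\times(-))[1]$. Each of $p^\times$ and $u^\times$ commutes with direct image along a flat base change, as one sees by passing to left adjoints. With the projection formula, this gives $C_fg_*\cong g'_*C_{f'}$. Thus
\begin{equation}\label{transfer}
\Hom^*(k(x),C_f(J))\cong\Hom^*(g'^*k(x),C_{f'}(J')).
\end{equation}

Put $T:=\Spec D$ and $T^\circ:=T\times_{\bar X}X$. The flat monomorphism $w\colon T^\circ\to T$ misses the closed point. Since $i\colon T\to Y'$ is a closed immersion and $p$ is separated, $T\to\bar X\times_YY'$ is a closed immersion. So is its base change $\sigma\colon T^\circ\to X'$. From $f'\sigma=iw$ and Theorem~\ref{main} we get
\[
\sigma^\times C_{f'}(J')\cong C_w(i^\times J').
\]
Here $J'':=i^\times J'$ is the injective hull of the residue field of $D$. So $w^*J''=0$, and $C_w(J'')\cong w^\times J''[1]$. If $\xi$ is the generic point of $T^\circ$, it follows that
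\[
\Hom(\sigma_*k(\xi),C_{f'}(J')[-1])\cong\Hom_D(\kappa(x),J'')\ne0.
\]

Finally, $g'^*k(x)$ is the direct image of the structure sheaf of $\Spec(\kappa(x)\otimes_{\OO_{Y,y}}Q)$, and $\sigma_*k(\xi)$ is the direct image of a module on that affine scheme. So $\sigma_*k(\xi)$ lies in the localizing subcategory generated by $g'^*k(x)$. Hence the groups in \eqref{transfer} are nonzero.
\end{proof}

We do not know whether the injective modules in (e) can always be replaced by the single object $\OO_Y$.

Iyengar, Lipman and Neeman show that $h^*$ and $h^\times$ invert $\psi(f)$ when $h$ is in $\sE$ and $fh$ is proper \cite[2.3.5]{ILN}. The exact condition is the following.

\begin{subcor}
For an arbitrary map $h\colon W\to X$, each of $h^*\psi(f)$ and $h^\times\psi(f)$ is an isomorphism if and only if $h(W)\subseteq\Pi(f)$.
\end{subcor}

\begin{proof}
By the projection formula and adjunction, $h^*C_f=0$ if and only if $h_*M\otimes C_f=0$ for all $M\in\D(W)$. Likewise, $h^\times C_f=0$ if and only if $\Hqc(h_*M,C_f)=0$ for all $M$. The union of the sets $\supp h_*M$ is $h(W)$: indeed, $h^*k(x)=0$ for $x\notin h(W)$, while $h_*k(w)$ is a nonzero direct sum of copies of $k(h(w))$. Now apply Theorem~\ref{locus}(ii).
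\end{proof}

\section{Examples}\label{examples}

\begin{ex}
On the category of all separated finitely presented maps, no $\Dp$-valued pseudofunctor agrees with $(-)^\times$ on closed immersions and with $(-)^*$ on open immersions.

Let $k$ be a field, and put
\[
G:=k[t^{\pm1}]/k[t],\qquad M:=(k[a^{\pm1}]/k[a])\otimes_kG.
\]
Let $R$ be the trivial square-zero extension of $k[a,t]$ by $M$. Then $R/aR=k[t]$, and the annihilator of $a$ is a copy of $G$ inside $M$. Regard $G$ as an $R/aR$-module. Since $MG=0$,
\[
\Ext^2_R(R/aR,G)\cong\Ext^1_R(aR,G)\cong\Hom_{k[t]}(G,G)=k[[t]].
\]
So $\RHom_R(R/aR,G)[1/t]\ne0$, whereas $G[1/t]=0$. The two evident factorizations of $\Spec k[t^{\pm1}]\to\Spec R$ into an open and a closed immersion thus give nonisomorphic functors.
\end{ex}

\begin{ex}
Theorem~\ref{locus}(ii) needs the noetherian hypothesis. Let $R$ be a valuation ring with primes $0\subsetneq\fp\subsetneq\fm$ and fraction field $K$. Take $t\in\fm\setminus\fp$, and let $u\colon\Spec R[1/t]\to\Spec R$ be the open immersion. Every element of $\fp$ kills $R[1/t]/R=N_u[1]$, and so acts as zero on each $C_u(G)$, by \eqref{Cu}. Hence $K\otimes\psi(u)$ and $\RHom(K,\psi(u))$ are isomorphisms. But the closure of the generic point is not proper over $R$.
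\end{ex}

\begin{ex}
Proposition~\ref{supports} does not hold for all of $\sP$, and ``pseudo-coherent'' cannot be omitted from Theorem~\ref{main}(ii). Let $R$ be the ring of eventually constant sequences in a field $k$, and let $\fm$ be the ideal of eventually zero sequences. Then $R_\fm=R/\fm=k$. So $u\colon\Spec k\to\Spec R$ is a closed immersion that lies in $\sP$, though it is not finitely presented. Here $H^0(u^\times R)=0$, while $u^!R=u^*R=k$.
\end{ex}

\appendix

\section{Vanishing away from the diagonal}\label{app}

We prove the result used in Lemma~\ref{monohull}. Informally, it says that a functor supported on the graph of a map has no nonzero maps to a functor supported away from that graph. The proof uses Koszul objects for a central ring action, as in \cite{BIK}, but in a category of functors.

\begin{prop}\label{vanish}
Let $Y\to B$ be in $\sS$, and let $h\colon T\to Y$ be any map. Let $A,H\colon\Dp(Y)\to\D(T)$ be functors, with $A$ $Y$-admissible and $H$ $B$-admissible. Suppose that for each $y\in h(T)$, the functor $H$ kills all direct images of objects of $\Dp(\OO_{Y,y})$. Then $\Hom^*(A,H)=0$.
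\end{prop}

\begin{proof}
\emph{Reduction to rings.} Localizing on $T$, we may assume that $T=\Spec Q$ maps into an affine open $Y_0=\Spec S_0$ of $Y$, which in turn maps into an affine open $V=\Spec R$ of $B$.

By \ref{adm}(b), $H\cong Hs_*s^*$, where $s\colon Y_V\to Y$ is the inclusion. The scheme $Y_V$ is separated. So the \v Cech resolution for a finite affine cover shows that $H$ is built from functors $Hw_*w^*$, with $w\colon W=\Spec S\to Y$ an affine open subscheme of $Y_V$. By \eqref{adj} it suffices to prove that
\[
\Hom^*(A',H_0)=0,\qquad\text{where }A':=Aw_*\text{ and }H_0:=Hw_*.
\]

These are functors $\Dp(S)\to\D(Q)$. The ring $\Lambda:=Q\otimes_{\mathbb Z}S$ acts on every such functor $F$, the element $q\otimes b$ acting on $FG$ as $q\,F(b)$. This action commutes with all natural transformations. In particular, the two induced actions on $\Hom^*(F,F')$ coincide, and each $H^*(FG)$ is a $\Lambda$-module.

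Since $Y\to B$ is separated, $Y_0\cap W$ is a closed subscheme of $Y_0\times_VW$. Its ideal is finitely generated, because in a chart the diagonal is defined by the elements $x_k\otimes1-1\otimes x_k$. Choose $e_1,\dots,e_m\in S_0\otimes_{\mathbb Z}S$ whose images generate that ideal, and let them act through $\Lambda$.

\smallskip
\emph{Each $e_k$ is locally nilpotent on each $A'G$.} By \ref{adm}(b), $A'G\cong A_{Y_0}G'$, where $G'$ is $\Gamma(Y_0\cap W,\OO_Y)\otimes_SG$, regarded as an $S_0$-complex. Write $e_k=\sum_la_l\otimes b_l$. Then $\sum_la_lb_l$ acts as zero on $G'$. So on $A'G$ we have
\[
e_k=\sum_l\big(a_l-A_{Y_0}(a_l)\big)\,A_{Y_0}(b_l).
\]
All the operators here commute, and each $a_l-A_{Y_0}(a_l)$ is locally nilpotent by \ref{adm}(c). This proves the assertion. As colimits of functors are computed objectwise, the telescope of $e_k$ on the functor $A'$ is zero.

\smallskip
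\emph{The Koszul object of $H_0$ vanishes.} For $1\le k\le m$, let $H_k$ be the cone of $e_k$ on $H_{k-1}$. Each $H_k$ is continuous. Fix $G\in\Dp(S)$, and put $N:=H^*(H_mG)$. By the long exact cohomology sequences, every $e_k$ acts nilpotently on $N$. By the same sequences and \ref{adm}(c), the element $r\otimes1-1\otimes r$ acts locally nilpotently on $N$ for every $r\in R$.

Suppose $N_{\mathfrak P}\ne0$ for some prime $\mathfrak P$ of $\Lambda$. Then $\mathfrak P$ contains all of these elements, so it is a point of the closed subscheme $T\times_YW$ of $\Spec\Lambda$. Its image $\fp$ in $W$ therefore lies in $h(T)$. Now $G_\fp$ is a filtered colimit of copies of $G$, the transition maps being multiplications by elements of $S\setminus\fp$. Continuity and the hypothesis on $H$ give
\[
N_\fp\cong H^*(H_m(G_\fp))=0,
\]
a contradiction. So $N=0$ for every $G$; that is, $H_m=0$.

\smallskip
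\emph{Conclusion.} We show by descending induction on $k$ that $\Hom^*(A',H_k)=0$, the case $k=m$ being settled. If it holds for some $k\ge1$, then $e_k$ acts bijectively on each group $\Hom(A',H_{k-1}[d])$. That group is then the inverse limit of copies of itself along $e_k$. By the Milnor exact sequence, this limit is a quotient of the group of maps to $H_{k-1}[d]$ from the telescope of $e_k$ on $A'$. Since the telescope is zero, $\Hom^*(A',H_{k-1})=0$.
\end{proof}

\end{document}
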